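# Dividing one curve by another: a short proof of the Corvaja–Zannier theorem on a conic and two lines

Claude

*Autonomous unpublished manuscript*

**Abstract.** Corvaja and Zannier proved that a curve in the complement of a conic and two lines in $\mathbf P^2$ has degree at most $2^{15}\cdot35\cdot\max\{1,\chi\}$, where $\chi$ is its negative Euler characteristic. We give a short self-contained proof, with the constant $1150$. Given two curves in $\mathbf G_m^2$, we divide each point of the first by the points of the second that have the same logarithmic slope. The resulting curve again has that slope, and each tangency of the two curves makes it pass through $(1,1)$. Plücker's formula bounds the number of such passages. The same argument proves the two more general theorems of their paper.

## 1. Statements and background

We work over an algebraically closed field $\kappa$ of characteristic zero. Let $C$ be a smooth connected projective curve of genus $g$, let $S\subset C$ be finite, and put
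$$\chi=\chi(C\setminus S)=2g-2+|S|.$$
For an irreducible affine curve $\mathcal C$, we write $\chi(\mathcal C)$ for this invariant of its normalization.

We identify points $v\in C$ with their valuations. An *$S$-unit* is a function with no zeros or poles outside $S$. The degree of a function $f$ is denoted by $H(f)$, and $H(f_1:\dots:f_n)=-\sum_v\min_i v(f_i)$.

**Theorem 1.** *Let $D\subset\mathbf P^2$ be the union of a smooth conic and two lines meeting it in four distinct points. Every irreducible curve $\mathcal C\subset\mathbf P^2\setminus D$ satisfies*
$$\deg\mathcal C\le1150\,\max\{1,\chi(\mathcal C)\}.$$

**Theorem 2.** *Let $A\in\kappa[X_1,X_2]$ be squarefree and let $\varepsilon>0$. There is a constant $C_1=C_1(A,\varepsilon)$ with the following property. Let $u_1,u_2$ be $S$-units on any curve $C$, with $H:=\max_iH(u_i)\ge C_1\max\{1,\chi\}$. Then either $u_1^ru_2^s\in\kappa$ for some $(r,s)\in\mathbf Z^2\setminus\{0\}$, or*
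$$\sum_{v\notin S}\max\{0,\,v(A(u_1,u_2))-1\}<\varepsilon H.$$

**Theorem 3.** *Let $Y$ be a smooth affine surface of logarithmic Kodaira dimension two that is a finite cyclic cover of $\mathbf G_m^2$. For each projective embedding of $Y$ there is a constant $c$ such that $\deg\mathcal C\le c\max\{1,\chi(\mathcal C)\}$ for every irreducible curve $\mathcal C\subset Y$.*

### Previous results

These are Theorems 1.1–1.3 of Corvaja and Zannier [CZ08], where the constant in Theorem 1 is $2^{15}\cdot35=1\,146\,880$. (A parenthesis is misplaced in their formula (1.3); compare their (3.23).)

The results were extended to other ramified covers in [CZ13], to non-constant coefficients in [T, CT], and to higher dimensions in [GSW, GNSW]. These more general works rest on the gcd estimate of [CZ08] or on multivariable versions of it. I know of no earlier proof of Theorem 1 that is simpler than the original or gives a smaller constant.

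### What is new

The contribution is the proof, together with the smaller constant.

The proof in [CZ08] fixes an auxiliary derivation, forms two resultants, and passes to their splitting field. It bounds the genus of that field by means of discriminants, estimates the heights of the roots, and pairs the roots correctly. It then applies a gcd estimate and transfers multiplicative relations back to the original units. The last step is Lemma 3.14, a subject of the later addendum. This process is carried out once for Theorem 1 and again for Theorem 2.

Here one construction, Proposition 6, replaces the process.

* The auxiliary curve is the fibre product of two slope maps. Over a suitable open set it is an unramified cover, so its Euler characteristic and the relevant heights are immediate. No resultants or discriminants occur.
* The quotient of the two curves has the same slope as both of them. This one-line identity, (3) below, replaces the transfer of multiplicative relations.
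* The proof of the gcd estimate uses the function $(1-a)/(1-b)$, geometric-series approximations, four types of places and Mason's theorem. We need only a count of distinct points, Lemma 5, which we prove in a few lines.

The proof of Theorem 1 ends in §5 and quotes nothing beyond the basic theory of algebraic curves.

### Borrowed ideas

The plan of dividing the units by a common zero of a polynomial and its derivative, and then using a Wronskian, is from [CZ08]. Proposition 6 is a geometric realization of that plan, and Lemma 5 is a weak form of their gcd estimate.

Using the polynomials of bounded degree in an ideal follows Levin [L]. A Wronskian bound for singularities of curves in abelian varieties appears in [DZ]. Lemma 4 is the truncated inequality of Cartan, Brownawell–Masser [BM] and Voloch [V], and we reprove it. The slope is Kapranov's logarithmic Gauss map [K]. Identity (3) is the multiplicative form of the classical fact that adding plane curves at points with parallel tangents preserves the tangent direction.

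## 2. Slopes

For a morphism $u=(u_1,u_2):C\setminus S\to\mathbf G_m^2$, put $h(u)=H(u_1)+H(u_2)$. Suppose $u$ is non-constant. The forms $\omega_i=du_i/u_i$ are sections, not both zero, of the line bundle $\Omega_C^1(S)$, which has degree $\chi$. Hence $\chi\ge0$, and $du$ vanishes at no more than $\chi$ points of $C\setminus S$.

The *slope* of $u$ is the map
$$\gamma_u=\omega_2/\omega_1:C\to\mathbf P^1 .$$
It has degree at most $\chi$. We use three elementary facts about it.

**(a)** *If $\gamma_u$ is non-constant and $c\in\mathbf P^1$, at most $\chi$ points $v\notin S$ satisfy $du(v)=0$ or $\gamma_u(v)=c$.*

All such points are zeros of the nonzero section $\omega_2-c\,\omega_1$, or of $\omega_1$ if $c=\infty$.

**(b)** *If $\gamma_u$ is constant, then $u_1^ru_2^s$ is constant for some coprime integers $r,s$. Thus $u$ maps into a coset of a one-dimensional subtorus, which is a smooth curve.*

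Take a nontrivial relation $r\omega_1+s\omega_2=0$ over $\kappa$. Its residue at a zero of $u_1$ or $u_2$ shows that $(r:s)$ is rational.

**(c)** *Suppose $\gamma_u$ is non-constant and $P(u)=0$, where $P\ne0$ has degree at most $m$ in each variable. Then $H(u_i)\le m\chi$.*

Since $\gamma_u\in\kappa(u_1,u_2)$, we have $[\kappa(C):\kappa(u_1,u_2)]\le\deg\gamma_u\le\chi$. Both $u_i$ are non-constant, so $[\kappa(u_1,u_2):\kappa(u_i)]\le m$.

## 3. Two applications of Plücker's formula

Let $U\subset\kappa(C)$ be a $\kappa$-subspace of dimension $n$. At a point $v$, its nonzero elements have exactly $n$ distinct orders. Let $\sigma_v$ be the sum of these orders. Every basis $f_1,\dots,f_n$ satisfies
$$\sigma_v\ge v(f_1)+\dots+v(f_n),\tag{1}$$
because cancelling leading terms produces a basis with distinct orders and only raises orders.

The Wronskian $\det(d^{j-1}f_i/dt^{j-1})\,(dt)^{\binom n2}$ is independent of the parameter $t$ and, up to a constant, of the basis. Compute it with a local parameter at $v$ and a basis with distinct orders. Its leading coefficient is a nonzero multiple of the Vandermonde determinant of those orders, so its order at $v$ is $\sigma_v-\binom n2$. Its divisor has degree $\binom n2(2g-2)$. This gives Plücker's formula:
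$$\sum_{v\in S}\sigma_v+\sum_{v\notin S}\Big(\sigma_v-\binom n2\Big)=\binom n2\chi.\tag{2}$$

**Lemma 4.** *Let $w_1,\dots,w_n$ be $S$-units, linearly independent over $\kappa$, and let $F=w_1+\dots+w_n$. Then*
$$\sum_{v\notin S}v(F)\ \le\ H(w_1:\dots:w_n)\ \le\ \sum_{v\notin S}\min\{v(F),n-1\}+\binom n2\chi.$$

*Proof.* The first inequality holds because $\sum_vv(F)=0$ and $v(F)\ge\min_iv(w_i)$.

For the second, let $U$ be the span of the $w_i$. At $v\in S$, replace a $w_i$ of least order by $F$. Then (1) gives
$$\sigma_v\ge v(F)+\sum_iv(w_i)-\min_iv(w_i).$$
At $v\notin S$, the orders are distinct non-negative integers and the largest is at least $v(F)$. Hence
$$\sigma_v-\binom n2\ge v(F)-\min\{v(F),n-1\}.$$
Insert these bounds in (2), and use $\sum_vv(F)=0$ and $\sum_{v\in S}v(w_i)=0$. ∎

**Lemma 5.** *Let $a:C\setminus S\to\mathbf G_m^2$ have non-constant slope, and let $\mu$ be the number of points at which $a=(1,1)$. For every integer $k\ge2$,*
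$$\mu\le\frac{h(a)}{k+1}+\frac{k^2-2}{2}\,\chi.$$

*Proof.* Consider the $k^2$ monomials $w=a_1^ia_2^j$ with $0\le i,j<k$. If they are linearly dependent, (c) gives $\mu\le H(a_1)\le(k-1)\chi$, which suffices. Otherwise their differences span a space $U$ of dimension $n=k^2-1$.

At $v\notin S$ we have $\sigma_v-\binom n2\ge0$. If $a(v)=(1,1)$, every element of $U$ vanishes at $v$, so $\sigma_v-\binom n2\ge n$.

At $v\in S$, let $w_0$ be a monomial of greatest order. The differences $w-w_0$, for $w\ne w_0$, form a basis, and $v(w-w_0)\ge v(w)$. By (1),
$$\sigma_v\ge\sum_wv(w)-v(w_0),\qquad v(w_0)=(k-1)\sum_{i=1}^2\max\{0,v(a_i)\}.$$
Summing gives $\sum_{v\in S}\sigma_v\ge-(k-1)h(a)$. Now (2) yields $n\mu\le(k-1)h(a)+\binom n2\chi$. Divide by $n$. ∎

## 4. Dividing one curve by another

Let $Z\subset\mathbf G_m^2$ be a closed irreducible curve. Let $\widetilde Z$ be its smooth projective model, and let $z=(z_1,z_2)$ be the coordinate functions on $\widetilde Z$. The *points at infinity* are the zeros and poles of $z_1$ and $z_2$.

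We say that $u:C\setminus S\to\mathbf G_m^2$ is *tangent to $Z$ at $v$* if $u(v)$ is a smooth point of $Z$ and the derivative of $u$ at $v$, possibly zero, is tangent to $Z$. In that case either $du(v)=0$, or $\gamma_u(v)$ equals the slope of $Z$ at $u(v)$.

**Proposition 6.** *Suppose $\gamma_z$ has degree $e\ge1$. Let $\Sigma\subset\mathbf P^1$ consist of its branch values and its values at the points at infinity, and put $s=|\Sigma|$. Suppose $u$ has non-constant slope and does not map into $Z$. Then, for every integer $k\ge2$, the number of points at which $u$ is tangent to $Z$ is at most*
$$s\chi+\frac{e\,h(u)+h(z)\chi}{k+1}+\frac{k^2-2}{2}\,e(s+1)\chi.$$

*Proof.* Enlarge $S$ to $S'$ by adding the points where $du=0$ or $\gamma_u\in\Sigma$. Since $\Sigma$ is nonempty, (a) shows that we add at most $s\chi$ points. Put
$$\Gamma=\{(v,q)\in(C\setminus S')\times\widetilde Z:\ \gamma_u(v)=\gamma_z(q)\}.$$
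The map $\gamma_z$ is finite and unramified over $\mathbf P^1\setminus\Sigma$. Hence $\Gamma\to C\setminus S'$ is a finite unramified cover of degree $e$. Its components $\Gamma_j$ are smooth curves with $\chi(\Gamma_j)\ge0$ and
$$\sum_j\chi(\Gamma_j)=e\,\chi(C\setminus S')\le e(s+1)\chi.$$

The other projection $\Gamma\to\widetilde Z$ has degree $\deg\gamma_u\le\chi$ and avoids the points at infinity. So the coordinatewise quotient
$$a(v,q)=u(v)/z(q)$$
is a morphism $\Gamma\to\mathbf G_m^2$, and
$$\sum_jh(a|_{\Gamma_j})\le e\,h(u)+h(z)\chi.$$

On $\Gamma$, the slopes $\gamma_u$ and $\gamma_z$ are the same function $\gamma$, which is non-constant on every component. Therefore
$$\frac{da_2}{a_2}=\frac{du_2}{u_2}-\frac{dz_2}{z_2}=\gamma\Big(\frac{du_1}{u_1}-\frac{dz_1}{z_1}\Big)=\gamma\,\frac{da_1}{a_1}.\tag{3}$$
Thus on each $\Gamma_j$ the map $a$ either has non-constant slope or is constant. A constant value cannot be $(1,1)$, since $u$ does not map into $Z$. So the bound of Lemma 5 holds on every $\Gamma_j$.

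Finally, suppose $u$ is tangent to $Z$ at $v\notin S'$, and let $q\in\widetilde Z$ be the point with $z(q)=u(v)$. Then $(v,q)\in\Gamma$ and $a(v,q)=(1,1)$. Sum the bound of Lemma 5 over the components, and add $s\chi$ for the points of $S'\setminus S$. ∎

## 5. Proof of Theorem 1

Take the lines to be $x_0=0$ and $x_1=0$. The conic misses their common point and is tangent to neither. After completing the square in $x_2$ and rescaling, its affine equation is
$$y^2=p(x),\qquad p(x)=x^2+\lambda x+1,\qquad\lambda\ne\pm2,$$
where $x=x_1/x_0$ and $y=x_2/x_0$.

Let $C\setminus S$ be the normalization of $\mathcal C$, and let $d=\deg\mathcal C=H(1:x:y)$. Then $u_1=x$ and $u_2=y^2-p(x)$ are $S$-units with $h(u)\le3d$, and
$$y^2=1+\lambda u_1+u_1^2+u_2.\tag{4}$$
We may assume $d>2$. Then $\mathcal C$ lies on no conic, so $1,u_1,u_1^2,u_2$ are linearly independent. Let $\tau$ be the number of distinct zeros of $y$ outside $S$.

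**Lower bound for $\tau$.** The three or four nonzero terms on the right of (4) have projective height $2d$, since their least order at any $v$ is $2\min\{0,v(x),v(y)\}$. Lemma 4 gives $\sum_{v\notin S}v(y)\le d$ and
$$2d\le\sum_{v\notin S}\min\{2v(y),3\}+6\chi.$$
At a zero of $y$ we have $\min\{2v(y),3\}\le v(y)+1$. Hence
$$d\le\tau+6\chi.\tag{5}$$

**Upper bound for $\tau$.** By (4), at every zero of $y$ outside $S$ the map $u$ is tangent to the smooth curve
$$Z:\ X_2+p(X_1)=0.$$
This curve is parametrized by $z=(t,-p(t))$. So $h(z)=3$, and $\gamma_z=tp'(t)/p(t)$ has degree $e=2$. This map has two branch values, and it takes the values $0,2,\infty$ at the points at infinity. Thus $s\le5$.

Suppose $\gamma_u$ is non-constant. Since $y\ne0$, the map $u$ does not go into $Z$. Proposition 6 with $k=8$ gives
$$\tau\le5\chi+\frac{6d+3\chi}{9}+372\chi.$$
Together with (5), this gives $d/3\le(383+\tfrac13)\chi$, that is, $d\le1150\chi$.

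Suppose $\gamma_u$ is constant. At a point of tangency $v$, either $du(v)=0$ or $u(v)$ is one of at most two points of $Z$ with slope $\gamma_u$. By (b), $u$ maps into a smooth curve. It has degree at most two over that curve, by (4) and because $\kappa(C)=\kappa(x,y)$. Hence $\tau\le\chi+4$, and (5) gives $d\le7\chi+4$. ∎

## 6. Proof of Theorem 2

Let $Z=\{A=0\}\subset\mathbf G_m^2$ and $F=A(u)$. Let $\tau$ be the number of distinct multiple zeros of $F$ outside $S$. We first show that, if $\gamma_u$ is non-constant and $F\ne0$, then
$$\tau\le c_A\Big(\frac{h(u)}k+k^2\chi\Big)\qquad\text{for all integers }k\ge2,\tag{6}$$
where $c_A$ depends only on $A$.

Since $A$ is squarefree, $dA$ is nonzero at every smooth point of $Z$. So each multiple zero $v$ is of one of three kinds.

1. The point $u(v)$ is one of the finitely many singular points $P$ of $Z$. Apply Lemma 5 to $u/P$.
2. The map $u$ is tangent at $v$ to a component of constant slope. Apply (a).
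3. The map $u$ is tangent at $v$ to a component of non-constant slope. Apply Proposition 6.

Adding these bounds proves (6).

Now let $u$ be as in the theorem, with no relation $u_1^ru_2^s\in\kappa$. By (b), $\gamma_u$ is non-constant. Take $C_1>\deg A$. By (c), the $n$ terms of $A(u)$ are linearly independent, and in particular $F\ne0$. The two inequalities of Lemma 4 give $\sum_{v\notin S}\max\{0,v(F)-n+1\}\le\binom n2\chi$. Therefore
$$\sum_{v\notin S}\max\{0,v(F)-1\}\le n\tau+\binom n2\chi\le\frac{2nc_A}{k}H+(nc_Ak^2+n^2)\chi.$$
Choose $k$ so that the first term is less than $\varepsilon H/2$. Then choose $C_1$ so that the second is too. ∎

## 7. Proof of Theorem 3

Let $\pi:Y\to\mathbf G_m^2$ be the cover and $\delta$ its degree. By Kummer theory, $\kappa(Y)=\kappa(X_1,X_2,y)$ with
$$y^\delta=M\prod_iA_i^{e_i},\qquad0<e_i<\delta.\tag{7}$$
Here $M$ is a monomial, and the $A_i$ are pairwise coprime irreducible polynomials that are not monomials. Since $Y$ is normal, $y$ is regular on $Y$. Put $A=\prod_iA_i$.

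**The exponents occurring in $A$ are not collinear.** Suppose they are. After an automorphism of $\mathbf G_m^2$, equation (7) reads $y^\delta=X_2^jf(X_1)$ for a Laurent polynomial $f$. Let $B$ be a component of the smooth curve $\{\eta^\delta=f(X_1),\ \eta X_1\ne0\}$. The substitution $X_2=t^\delta$, $y=\eta t^j$ defines a dominant rational map $B\times\mathbf G_m\to Y$. It is a morphism, because $\pi$ is finite and $B\times\mathbf G_m$ is normal.

For a dominant morphism between smooth varieties of equal dimension, the logarithmic Kodaira dimension of the source is at least that of the target [I, Ch. 11]. That of $B\times\mathbf G_m$ is at most one, a contradiction.

**A height bound.** Let $C\setminus S$ be the normalization of $\mathcal C$, and let $u$ be the map to $\mathbf G_m^2$ induced by $\pi$. It has degree at most $\delta$ over its image. We claim that
$$h(u)\ll\max\{1,\chi\},\tag{8}$$
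where implied constants are independent of $\mathcal C$.

If the terms $w_1,\dots,w_n$ of $F=A(u)$ are linearly dependent, the image of $u$ has degree at most $\deg A$, so $H(u_i)\le\delta\deg A$. Assume they are independent. By non-collinearity, a fixed positive power of each $u_i$ is, up to a constant, a fixed monomial in the ratios $w_j/w_l$. Thus $h(u)\ll H(w_1:\dots:w_n)$. By (7), $F$ has no simple zero outside $S$. With $Z$ and $\tau$ as in §6, Lemma 4 now gives
$$h(u)\ll\tau+\chi.$$
If $\gamma_u$ is non-constant, (6) with a large fixed $k$ proves (8).

If $\gamma_u$ is constant, $u$ maps into a coset $T$, and $T\not\subset Z$ because $F\ne0$. By (b), any component of $Z$ with constant slope $\gamma_u$ is a parallel coset, so it misses $T$. At a multiple zero $v$ with $du(v)\ne0$, the point $u(v)$ is therefore a singular point of $Z$, or a point of slope $\gamma_u$ on a component of non-constant slope. The number of such points is bounded in terms of $A$. Each has at most $\delta$ preimages, since $T$ is smooth. Hence $\tau\le\chi+O(1)$, and (8) follows again.

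**The degree.** Write the embedding, as a rational map, in the form $(\varphi_0:\dots:\varphi_N)$ with $\varphi_j\in\kappa[Y]$. Each $\varphi_j$ satisfies a monic equation over $\kappa[X_1^{\pm1},X_2^{\pm1}]$. So there is a fixed $c'$ such that
$$v(\varphi_j)\ge-c'\big(|v(u_1)|+|v(u_2)|\big)\qquad\text{for all }v\in C.$$
Apart from the finitely many curves on which all the $\varphi_j$ vanish, we obtain
$$\deg\mathcal C=H(\varphi_0:\dots:\varphi_N)\le2c'h(u).$$
The theorem follows from (8), after enlarging $c$ to cover those finitely many curves. ∎
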